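\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{oss}{Remark}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\gv}{\boldsymbol{g}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\xx}{\boldsymbol{\xi}}
\newcommand{\vp}{\varphi}
\newcommand{\ub}{\overline{\uu}}
\newcommand{\vb}{\overline{\vv}}
\newcommand{\fb}{\overline{\varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dv}{\operatorname{div}}
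\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\bf Optimal distributed control of a nonlocal Cahn--Hilliard/Navier--Stokes system in 2D with logarithmic potential and finite-energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We consider the distributed control of a two-dimensional nonlocal Cahn--Hilliard/Navier--Stokes system whose viscosity depends on the concentration. We prove the existence of optimal controls, the Fr\'echet differentiability of the control-to-state operator and first-order optimality conditions at the level of weak solutions. The initial velocity is only square integrable, the initial concentration is only bounded, the kernel is only of class $W^{1,1}$, and the potential may be regular or logarithmic. The main step is a Lipschitz stability estimate, which also yields the uniqueness of weak solutions for nonconstant viscosity.

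\medskip
\noindent{\bf AMS (MOS) subject classification:} 49J20, 49K20, 35Q35, 35A02, 35R09.

\section{Introduction}

The state system of this paper is
\begin{align}
&\vp_t+\uu\cdot\nabla\vp=\dv(m(\vp)\nabla\mu),\qquad \mu=a\vp-K*\vp+F'(\vp),\label{sy1}\\
&\uu_t-2\dv(\nu(\vp)D\uu)+(\uu\cdot\nabla)\uu+\nabla\pi=\mu\nabla\vp+\vv,\qquad \dv\uu=0.\label{sy2}
\end{align}
It is posed in $Q:=\Omega\times(0,T)$, for a smooth bounded domain $\Omega\subset\R^2$ with outer normal $\nn$, together with
\begin{equation}\label{sy3}
\uu=0,\quad m(\vp)\nabla\mu\cdot\nn=0\quad\text{on }\partial\Omega\times(0,T),\qquad \uu(0)=\uu_0,\quad\vp(0)=\vp_0 .
\end{equation}
These equations are the nonlocal form of Model H for two incompressible fluids of equal density. The unknowns are the velocity $\uu$, with symmetric gradient $D\uu$, the pressure $\pi$ and the relative concentration $\vp$. The functions $\nu$ and $m$ are the viscosity and the mobility, $\vv$ is a body force, and $K*\vp$ denotes convolution over $\Omega$. Usually $m\equiv1$ and $a=K*1$. The potential that comes from the entropy of mixing is
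\begin{equation}\label{log}
F(s)=\frac1\kappa\big((1+s)\log(1+s)+(1-s)\log(1-s)\big)-\frac{\kappa'}2s^2,\qquad\kappa>0,\quad\kappa'\ge0 .
\end{equation}

Weak solutions were constructed for regular potentials in \cite{CFG}, for singular potentials in \cite{FG}, and for degenerate mobilities in \cite{FGR}. They are unique if $\nu$ is constant \cite{FGG}. For variable $\nu$, weak--strong uniqueness was proved in \cite{FGG} when the potential is regular or the mobility degenerates. For logarithmic potentials and constant mobility, Gal, Giorgini, Grasselli and Poiatti \cite{GGGP} showed that strong solutions exist and are unique, and that every weak solution is strong for $t>0$. To our knowledge, the uniqueness of weak solutions for variable $\nu$ has remained open in all three cases.

The control theory has accordingly been built on strong solutions. Frigeri, Rocca and Sprekels \cite{FRS} derived first-order optimality conditions for $m\equiv1$ and a regular potential of class $C^4$. They assumed that $\uu_0\in H_0^1(\Omega)^2$, that $\vp_0\in H^2(\Omega)$, and that $K$ is of class $W^{2,1}$ or an ``admissible'' kernel such as the Newtonian one. Frigeri, Grasselli and Sprekels \cite{FGS} treated degenerate mobilities under the same requirements on the data and the kernel. A maximum principle and second-order conditions for regular potentials are in \cite{BDM}. For \eqref{log} with constant mobility, the closest result we know is \cite{PS}, where the velocity is the control and \eqref{sy2} is absent.

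We study the problem of \cite{FRS}, namely:

\medskip\noindent
\textbf{(CP)} Minimize, over $\vv\in\mathcal V_{ad}$ and subject to \eqref{sy1}--\eqref{sy3}, the functional
\begin{align*}
\mathcal J(\uu,\vp,\vv):={}&\frac{\beta_1}2\|\uu-\uu_Q\|_{L^2(Q)}^2+\frac{\beta_2}2\|\vp-\vp_Q\|_{L^2(Q)}^2+\frac{\beta_3}2\|\uu(T)-\uu_\Omega\|_{L^2(\Omega)}^2\\
&+\frac{\beta_4}2\|\vp(T)-\vp_\Omega\|_{L^2(\Omega)}^2+\frac\gamma2\|\vv\|_{L^2(Q)}^2 .
\end{align*}
Here $\beta_i,\gamma\ge0$, the targets are square integrable, and $\uu_\Omega$ lies in the space $G_{div}$ recalled below. The set $\mathcal V_{ad}$ is any nonempty, bounded, closed and convex subset of $\mathcal V:=L^2(Q)^2$.

We show that the additional regularity of the data and of the kernel can be dropped, and that \eqref{log} can be admitted with constant mobility. For this potential our results hold for \emph{every initial state of finite energy}, other than a single pure phase, and for kernels $K\in W^{1,1}$. For instance, $\vp_0$ may take only the values $\pm1$. We prove that weak solutions are unique and depend Lipschitz continuously on the control (Theorem \ref{uniq}), that the dependence is Fr\'echet differentiable (Theorem \ref{diff}), and that optimal controls exist and satisfy the adjoint variational inequality (Theorems \ref{ex} and \ref{main}). The same proof covers the models of \cite{FRS} and \cite{FGS}, with $\uu_0\in L^2$ and $\vp_0\in L^\infty$.

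The obstacle is the term $(\nu(\vp_1)-\nu(\vp_2))D\uu_2$ in the equation for the difference of two solutions. For such data it is critical at $t=0$ under the parabolic scaling. We estimate it by duality on dyadic time intervals, using a scale-invariant $L^4$ bound for velocity gradients. This bound only requires that $\vp$ be uniformly continuous at the length scale $\sqrt t$. For \eqref{log} the latter property is delicate, because the diffusion coefficient $F''(\vp)$ is unbounded as $t\to0$. We obtain it from the fact that logarithmic barriers carry finite flux in the plane.

Several tools are adapted from elsewhere. The $V'$ estimate for $\vp$ is that of \cite{FGG}. The level set arguments are De Giorgi's \cite{LSU}; they were applied to the separation from the pure phases in \cite{Po,GGGP}. Finding a small good cylinder and spreading the information with a barrier is an idea of DiBenedetto and Vespri \cite{DV}. The potential used in Proposition \ref{sep} is modelled on volume bounds for the K\"ahler--Ricci flow \cite{GZ}. For the Stokes system we use commutators in the spirit of \cite{CFL} and Kato's boundary corrector \cite{Ka}. Related estimates, in the interior or for slip conditions, are in \cite{DP,DKP}.

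Section 2 fixes the assumptions and recalls the existence theory. Section 3 contains the regularity and stability estimates, and Section 4 deals with {\bf (CP)}.

\section{Preliminary results}

Let $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$, and let $G_{div}$ and $V_{div}$ be the closures of the solenoidal test fields in $L^2$ and $H^1$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$. Further, $Q_t:=\Omega\times(0,t)$ and $b(\uu,\ww,\zz):=((\uu\cdot\nabla)\ww,\zz)$. The Leray projector is $P$, and $\mathcal N$ is the inverse of $-\Delta$ with Neumann conditions on functions of zero mean. We often use Ladyzhenskaya's inequality $\|z\|_4^2\le C\|z\|\,\|z\|_V$.

For $x\in\overline\Omega$ we put
\[
B_r(x):=\{x'\in\Omega:|x'-x|<r\},\qquad \CC_r(x,t):=B_r(x)\times(t-r^2,t].
\]
For small $r$, the set $B_r(x)$ is star-shaped with respect to a disc of radius $r/8$. Hence the Sobolev inequalities, and Poincar\'e's inequality for functions vanishing on a given fraction of $B_r(x)$, hold there with scale-invariant constants.

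The following hypotheses are in force throughout.
\begin{description}
\item[(H1)] $\uu_0\in G_{div}$ and $\vp_0\in L^\infty(\Omega)$.
\item[(H2)] $K\in W^{1,1}(\R^2)$ is even, $\nu\in C^1(\R)$, and $0<\nu_1\le\nu\le\nu_2$.
\item[(H3)] One of the following three cases occurs.
\begin{description}
\item[\rm(Reg)] $m\equiv1$, $a=K*1\ge0$, $F\in C^3(\R)$ and $\inf(F''+a)>0$. Moreover, $F''(s)\ge c|s|^{p-2}-C$ and $|F'|^q\le C(1+|F|)$ for some $c,C>0$, $p>2$, $q\in(1,2]$.
\item[\rm(Log)] $m\equiv1$, $a=K*1\ge0$, $F$ is given by \eqref{log}, and $\inf(F''+a)>0$. Moreover, $|\vp_0|\le1$, and the mean value $c_0$ of $\vp_0$ lies in $(-1,1)$.
\item[\rm(Deg)] $a\equiv0$, $|\vp_0|\le1$, $m\in C^1([-1,1])$ vanishes exactly at $\pm1$, and $mF''$ extends to a positive function in $C^1([-1,1])$. Moreover, $m,F,\vp_0$ satisfy the assumptions of the existence result \cite[Thm.~1]{FGS}. An example is $m(s)=1-s^2$, $F$ as in \eqref{log} with $\kappa'=0$, and any $|\vp_0|\le1$.
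\end{description}
\end{description}
In all cases $a\in W^{1,\infty}(\Omega)$. We set $\Theta(x,s):=F'(s)+a(x)s$ in the first two cases and $\Theta(x,s):=\int_0^smF''$ in the third. We also put
\[
\theta:=\Theta(\cdot,\vp),\qquad \gv(\vp):=m(\vp)\nabla K*\vp,\qquad \ff(\vp):=\vp\,\nabla K*\vp-\tfrac12\vp^2\nabla a .
\]
The force $\mu\nabla\vp$ differs from $\ff(\vp)$ by a gradient. A \emph{weak solution} is a pair with
\begin{gather*}
\uu\in H^1(0,T;V_{div}')\cap L^2(0,T;V_{div}),\\
\vp\in H^1(0,T;V')\cap L^2(0,T;V)\cap L^\infty(Q),\qquad\theta\in L^2(0,T;V),
\end{gather*}
with $|\vp|<1$ a.e.\ in case (Log) and $|\vp|\le1$ in case (Deg), that takes the initial values and satisfies
\begin{align}
&\langle\vp_t,\zeta\rangle+(\nabla\theta-\gv(\vp)-\uu\vp,\nabla\zeta)=0&&\forall\,\zeta\in V,\label{w1}\\
&\langle\uu_t,\zz\rangle+2(\nu(\vp)D\uu,D\zz)+b(\uu,\uu,\zz)=(\ff(\vp)+\vv,\zz)&&\forall\,\zz\in V_{div}.\label{w2}
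\end{align}

\begin{thm}[\cite{CFG,FG,FGR}]\label{known}
For every $\vv\in\mathcal V$ there is a weak solution. All weak solutions satisfy $\|\vp\|_{L^\infty(Q)}\le C$, with $C$ independent of $\vv$.
\end{thm}

For variable viscosity, see \cite[Thm.~1]{FGG}, \cite[Thm.~1]{FG} and \cite[Thm.~1]{FGS}, respectively. In case (Reg) the bound comes from the Alikakos--Moser iteration of \cite[Thm.~2.1]{BH}, in which the convective term vanishes (cf.\ \cite[Sect.~4]{FGG}).

Thus $\ff$ and $\gv$ are bounded. In the cases (Reg) and (Deg), $\theta$ is bounded too, and we continue $\Theta(x,\cdot)$ with slope $1$ outside a compact interval containing the values of $\vp$. In all cases $\Theta(x,\cdot)$ then has an inverse defined on $\R$. Its derivative $\omega(x,\sigma)$ is bounded above, and bounded away from zero for bounded $\sigma$. In case (Log),
\begin{equation}\label{om}
c\,e^{-\kappa|\sigma|}\le\omega(x,\sigma)\le Ce^{-\kappa|\sigma|},\qquad c\,e^{-\kappa|\theta|}\le1-|\vp|\le Ce^{-\kappa|\theta|}.
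\end{equation}

From now on we fix a ball in $\mathcal V$. All constants and all limits are uniform over \emph{all} weak solutions with controls in this ball.

\begin{lem}\label{comp}
Weak solutions are bounded in the spaces of their definition. If $\vv_n\rightharpoonup\vv$ in $\mathcal V$, then any corresponding solutions have a subsequence that converges in $L^2(0,T;V_{div})\times L^2(Q)$, and weakly at time $T$, to a weak solution for $\vv$. In particular,
\begin{equation}\label{equi}
\int_J\big(\|\nabla\uu\|^2+\|\uu\|_4^4\big)\,dt\to0\quad\text{uniformly as }|J|\to0 .
\end{equation}
\end{lem}

\begin{proof}
Testing \eqref{w2} by $\uu$ and \eqref{w1} by $\theta$ gives the bounds for $\uu$ and $\nabla\theta$. Those for $\nabla\vp$ and for the time derivatives follow. In case (Log) the mean of $\vp$ is $c_0$, and $|\theta|\le C\theta(\vp-c_0)+C$ yields $\|\theta\|_1\le C(1+\|\nabla\theta\|)$. By the Aubin--Lions lemma, a subsequence converges in $L^2(Q)$, almost everywhere, and weakly at time $T$ to a weak solution. In the identity
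\[
\tfrac12\|\uu_n(T)\|^2+2\int_Q\nu(\vp_n)|D\uu_n|^2=\tfrac12\|\uu_0\|^2+\int_Q(\ff(\vp_n)+\vv_n)\cdot\uu_n,
\]
the right-hand side converges to its counterpart for the limit. Both terms on the left are weakly lower semicontinuous. Hence $\nu(\vp_n)^{1/2}D\uu_n$ converges strongly, and so does $D\uu_n$. Compactness and Ladyzhenskaya's inequality give \eqref{equi}.
\end{proof}

All our estimates for $\vp$ come from the next inequality.

\begin{lem}\label{test}
Let $h$ be Lipschitz and nondecreasing, with $h=0$ on $(-\infty,0]$, and let $\zeta\ge0$ be smooth. Let $S\in L^\infty(J;W^{1,\infty}(\Omega))\cap H^1(J;H)$ for a time interval $J$. Put
\[
y:=\theta-S,\qquad\Phi:=\int_S^\theta h(\sigma-S)\,\omega\,d\sigma,\qquad\Psi:=\int_S^\theta h'(\sigma-S)\,\omega\,d\sigma .
\]
Then $\int_\Omega\zeta\Phi$ is absolutely continuous on $J$, and
\begin{align}
&\frac d{dt}\int_\Omega\zeta\Phi+\int_\Omega(\nabla\theta-\gv)\cdot\nabla(\zeta h(y))\nonumber\\
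&\qquad\le\int_\Omega(\zeta_t+\uu\cdot\nabla\zeta)\Phi+\int_\Omega\zeta\big(C|\uu||\nabla a|-S_t-\uu\cdot\nabla S\big)\Psi .\label{master}
\end{align}
\end{lem}

\begin{proof}
By truncation we may assume that $h$ is constant for large arguments. Then $\Phi=\int^\vp h(\Theta(x,s)-S)\,ds$ is of class $C^{1,1}$ in $\vp$, and the chain rule gives
\begin{align*}
\langle\vp_t,\zeta h(y)\rangle&=\frac d{dt}\int_\Omega\zeta\Phi-\int_\Omega\zeta_t\Phi+\int_\Omega\zeta S_t\Psi,\\
h(y)\nabla\vp&=\nabla\Phi+\Psi\nabla S-\int^\vp h'(\Theta-S)\nabla_x\Theta\,ds .
\end{align*}
Now insert $\zeta h(y)$ in \eqref{w1}, and use $\dv\uu=0$ and $|\nabla_x\Theta|\le C|\nabla a|$.
\end{proof}

The change of sign $(\vp,\theta,\gv)\mapsto-(\vp,\theta,\gv)$ preserves all of this structure. Upper bounds for $\theta$ therefore have lower counterparts.

\section{Regularity and stability of weak solutions}

Let $(x_0,t_0)\in\overline\Omega\times(0,T]$, and let $r$ be small with $32r^2\le t_0$. By \emph{rescaled variables} we mean $(x-x_0)/r$ and $(t-t_0)/r^2$, with $\uu,\gv$ replaced by $r\uu,r\gv$. Then \eqref{master} holds on the dilated domain $\Omega_r$, and $|\gv|+|\nabla a|\le Cr$. The sets $B_\rho$ and $\CC_\rho$ are centred at the origin. We write $o(1)$ for quantities that tend to zero with $r$, uniformly in $(x_0,t_0)$ and in the solution. By \eqref{equi},
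\begin{equation}\label{usmall}
\|\uu\|_{L^4(\Omega_r\times(-1,0))}=o(1).
\end{equation}

Take in \eqref{master} a constant $S=k$, $h(y)=y_+$ and $\zeta=\eta^2$ with $0\le\eta\le1$. Put $f:=(\theta-k)_+$ and write $\Phi_k$ for $\Phi$. Since $\Phi_k\le Cf^2$ and $\Psi\le Cf$, Young's inequality gives, in rescaled variables,
\begin{equation}\label{cacc}
\int\eta^2\Phi_k\Big|_{t_1}^{t_2}+\frac12\iint\eta^2|\nabla f|^2\le C\iint_{\{f>0\}\cap\operatorname{supp}\eta}(1+|\uu|)(\Gamma f^2+r^2),
\end{equation}
where $\Gamma:=1+\sup(|\nabla\eta|^2+|\eta_t|)$ and the time integrals run over $(t_1,t_2)$.

\begin{lem}\label{DG}
There is $c_*>0$ with the following property. Let $k\in\R$, $r\le d\le1$, $L\ge1$, and let $\omega_0\in(0,1]$ be a lower bound for $\omega(x,\sigma)$ when $k\le\sigma\le k+d$. If, in the original variables,
\[
\int_{\CC_r(x_0,t_0)}(\theta-k)_+^{16}\le(Ld)^{16}r^4,\qquad|\{\theta>k\}\cap\CC_r(x_0,t_0)|\le c_*\,\omega_0^4L^{-16}r^4,
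\]
then $\theta\le k+d$ in $\CC_{r/2}(x_0,t_0)$.
\end{lem}

\begin{proof}
We rescale and put $k_n:=k+d(1-2^{-n})$, $\rho_n:=(1+2^{-n})/2$ and $A_n:=\{\theta>k_n\}\cap\CC_{\rho_n}$. Let $\eta$ be a standard cutoff between $\CC_{\rho_{n+1}}$ and $\CC_{\rho_n}$, and let $f_n:=\min\{(\theta-k_n)_+/d,\,2^{-n-1}\}$. Then $\Phi_{k_n}\ge\omega_0d^2f_n^2/2$. From \eqref{cacc} and H\"older's inequality with exponents $4$, $8$, $8/5$ we get
\[
\omega_0\sup_t\int(\eta f_n)^2+\iint\big(|\nabla(\eta f_n)|^2+(\eta f_n)^2\big)\le C4^nL^2|A_n|^{5/8}.
\]
Since $\eta f_n=2^{-n-1}$ on $A_{n+1}$, Ladyzhenskaya's inequality gives $|A_{n+1}|\le C2^{8n}\omega_0^{-1}L^4|A_n|^{5/4}$. Hence $|A_n|\to0$ if $|A_0|\le c_*(\omega_0L^{-4})^4$.
\end{proof}

\head{Separation from the pure phases.}
Separation for positive times is known \cite{GGG,GGGP}. We need a polynomial rate.

\begin{prop}\label{sep}
In case {\rm(Log)} we have $1-|\vp(x,t)|\ge c\,t^2$ in $Q$.
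\end{prop}

\begin{proof}
We work in the original variables. Let $S:=k_0+\Lambda\mathcal N(\vp-c_0)$, with $\Lambda$ defined by $\Lambda(1-c_0)/2=1+5\kappa\sup|\gv|^2$. Then $S$ and $\nabla S$ are bounded, and $S_t=\Lambda\mathcal N\vp_t$ is bounded in $L^2(Q)$. We choose $k_0$ so large that $\vp-c_0\ge(1-c_0)/2$ wherever $y>0$.

For $M>0$, put $z:=\min\{y_+,M\}$, $h(y):=e^{10\kappa z}-1$ and $E:=e^{9\kappa z}$. By \eqref{om}, $1+\Phi$ is comparable to $E$ and $\Psi\le CE$, uniformly in $M$. Since $h'\le10\kappa(h+1)$,
\begin{align*}
\int_\Omega(\nabla\theta-\gv)\cdot\nabla h(y)&\ge\frac12\int_\Omega h'|\nabla y|^2+\Lambda\int_\Omega(\vp-c_0)h-\frac12\int_\Omega h'|\gv|^2\\
&\ge c\|\nabla\sqrt E\|^2+\int_\Omega E^{10/9}-C .
\end{align*}
For $\zeta=1$, the right-hand side of \eqref{master} is at most $\int_\Omega GE\le C\|G\|\,\|\sqrt E\|\,\|\sqrt E\|_V$, with $G$ bounded in $L^2(Q)$. Thus $Y:=\int_\Omega(1+\Phi)$ satisfies
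\[
Y'+cY^{10/9}\le C(1+\|G\|^2)Y,
\]
which implies $Y(t)\le Ct^{-9}$. Letting $M\to\infty$, we obtain $\int_\Omega e^{9\kappa\theta(t)}\le Ct^{-9}$.

Now let $r^2=ct_0$ with $c$ small, and define $k$ by $e^{\kappa k}=B/t_0^2$ with $B$ large. Then
\[
\int_{\{\theta>k\}\cap\CC_r(x_0,t_0)}e^{9\kappa(\theta-k)}\le CB^{-9}t_0^8\,r^4 .
\]
For large $B$, Lemma \ref{DG} applies with $d=L=1$ and $\omega_0=ct_0^2/B$. Hence $e^{\kappa\theta}\le Ct^{-2}$. The lower bound is symmetric, and \eqref{om} gives the claim.
\end{proof}

\head{Continuity at the parabolic scale.}
Up to the end of Lemma \ref{expand} we are in case (Log), and we use rescaled variables with $-1\le t\le0$. Put $\alpha:=10/\kappa$. Fix $x_1\in\overline{\Omega_r}$ with $|x_1|\le C$, and let $\xi:=|x-x_1|$. We consider smooth barriers $S=S(\xi,t)$ and functions $h$ such that
\[
S\ge\alpha\log(1+\xi)-C,\qquad0\le(1+\xi)S_\xi\le C,\qquad h'(y)\le C(1+y^{14}).
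\]
We claim that
\begin{equation}\label{bar}
\int_{\Omega_r}\Phi\Big|_{t_1}^{t_2}+\frac12\iint h'(y)|\nabla y|^2\le\iint\big(h(y)\Delta S-S_t\Psi\big)+o(1).
\end{equation}

Indeed, Proposition \ref{sep} gives $\kappa\theta\le4\log(1/r)+C$. So $y_+\le C\log(1/r)$, and $y_+$ vanishes for $\xi\ge Cr^{-2/5}$. In particular \eqref{master} applies with $\zeta=1$, and
\[
(\nabla\theta-\gv)\cdot\nabla h(y)\ge\tfrac12h'|\nabla y|^2+\nabla S\cdot\nabla h(y)-\tfrac12h'|\gv|^2 .
\]
The integral of the last term is at most $Cr^{2-4/5}\log^{14}(1/r)$. We integrate the middle term by parts. The exterior disc condition gives $(x-x_1)\cdot\nn\ge-Cr\xi^2$ on $\partial\Omega_r$, and so $\partial_{\nn}S\ge-Cr$. The boundary term is therefore at least $-Cr^{1-2/5}\log^{15}(1/r)$. Finally, \eqref{om} yields
\begin{equation}\label{tail}
\Phi+\Psi\le Ce^{-\kappa S}\le C(1+\xi)^{-10},
\end{equation}
so the terms containing $\uu$ are $o(1)$ by \eqref{usmall}. This proves \eqref{bar}.

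\begin{lem}\label{mass}
For $k\in\R$ and $\mm>0$ there are $\tau_0\in(0,1)$, $R\ge2$, $k_1\ge k$ and $\mm_1,L>0$ with the following property. If $r$ is small enough, $\tau\le\tau_0$, and $|\{\theta(-\tau)\le k\}\cap B_1|\ge\mm$, then
\begin{gather}
|\{\theta(t)\le k_1\}\cap B_R|\ge\mm_1\qquad\text{for all }t\in[-\tau,0],\label{slice}\\
\int_{-\tau}^0\int_{B_{2R}}\big(|\nabla(\theta-k_1)_+|^2+(\theta-k_1)_+^{16}\big)\le L.\label{energy}
\end{gather}
\end{lem}

\begin{proof}
Fix a smooth nondecreasing $s_0$ with $s_0=0$ on $[0,1]$ and $s_0(\xi)=\log\xi$ for $\xi\ge2$. Then $\Delta s_0(|x|)$ is bounded and vanishes for $|x|\ge2$. Take $S=k+\alpha s_0(|x|)$ and $h(y)=\min\{y_+,1\}$, and put
\[
\mathcal D(t):=\int_{\Omega_r}\int_{\theta(t)}^\infty h(\sigma-S)\,\omega\,d\sigma\,dx .
\]
The sum $\mathcal D+\int\Phi$ does not depend on $t$, and $\mathcal D(-\tau)\ge c(k)\mm$. By \eqref{bar},
\[
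\mathcal D(t)\ge c(k)\mm-C\tau-o(1)\ge c(k)\mm/2
\]
if $\tau$ and $r$ are small. The inner integral in $\mathcal D$ is at most $C\min\{e^{-\kappa\theta},(1+|x|)^{-10}\}$. This gives \eqref{slice}.

Next take $S=k_1+\alpha s_0(|x|/2R)$ and $h(y)=y_++y_+^{15}$. From \eqref{bar} and \eqref{tail},
\[
\iint\big(|\nabla y_+|^2+|\nabla y_+^8|^2\big)\le C+C\int_{-\tau}^0\int_{B_{4R}}(y_++y_+^{15}).
\]
By \eqref{slice} and Poincar\'e's inequality, the left-hand side dominates the integral of $y_+^2+y_+^{16}$ over $B_{4R}\times(-\tau,0)$. Young's inequality then gives \eqref{energy}.
\end{proof}

\begin{lem}\label{expand}
In the situation of Lemma \ref{mass} there are $k_*$ and $\rho_*>0$, depending only on $k,\mm,\tau$, such that $\theta\le k_*$ in $\CC_{\rho_*}$ if $r$ is small enough.
\end{lem}

\begin{proof}
\emph{Step 1: a good cylinder.} Let $\rho\le\sqrt\tau$ and $t\in[-\tau,0]$. A maximal $\rho$-separated set $\{x_i\}\subset B_R$ has at most $CR^2\rho^{-2}$ points, and the sets $B_\rho(x_i)$ cover $B_R$. By \eqref{slice}, at least $c\rho^{-2}$ indices satisfy
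\begin{equation}\label{good}
|\{\theta(t)\le k_1\}\cap B_\rho(x_i)|\ge\mm'\rho^2,
\end{equation}
where $c,\mm'>0$ do not depend on $\rho$ and $t$. Let $\tau',R',k_2,\mm_2,L'$ be the constants that Lemma \ref{mass} provides for $(k_1,\mm')$.

For a large integer $N$, put $\rho_j:=N^{-j}\sqrt\tau/R'$. The intervals $I_j:=(-\tau'\rho_j^2,-\tau'\rho_{j+1}^2)$, $0\le j<N$, are disjoint. By \eqref{energy}, the integral of $|\nabla(\theta-k_1)_+|^2$ over $B_{2R}\times I_j$ is at most $L/N$ for one such $j$. Set $\rho=\rho_j$ and $t=-\tau'\rho^2$. The sets $B_{R'\rho}(x_i)\subset B_{2R}$ have bounded overlap. Hence some index with \eqref{good} also satisfies
\[
\int_{I_j}\int_{B_{R'\rho}(x_i)}|\nabla(\theta-k_1)_+|^2\le C\rho^2/N .
\]
We apply Lemma \ref{mass} with centre $x_i$ at the scale $\rho r$. At every time in $(-\tau'\rho^2,0)$, the function $(\theta-k_2)_+$ vanishes on a fixed fraction of $B_{R'\rho}(x_i)$. Poincar\'e's inequality on $I_j$, and the trivial bound on the remaining times, give
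\[
\big|\{\theta>k_2+1\}\cap\big(B_{R'\rho}(x_i)\times(-\tau'\rho^2,0)\big)\big|\le C\rho^4/N .
\]
The $L^{16}$ bound required in Lemma \ref{DG} is \eqref{energy} at the scale $\rho r$. So for a suitable fixed $N$, Lemma \ref{DG} gives $\theta\le k_2+2$ in $\CC_{\sqrt{\tau'}\rho/2}(x_i,0)$. After renaming, we have found $x_1\in B_R$ and $\rho\le\sqrt\tau$, bounded below in terms of $k,\mm,\tau$, with
\[
\theta\le k_2+2\quad\text{in }\CC_\rho(x_1,0).
\]

\emph{Step 2: the barrier.} For $\xi=|x-x_1|\ge\rho$ and $-\rho^2<t\le0$, let
\[
S:=k_3+\alpha\log\xi-\xi^{-2}-\kappa^{-1}\log(t+\rho^2).
\]
We continue the $\xi$-dependent part smoothly and monotonically to $\xi<\rho$, as a constant near $\xi=0$. For large $k_3$ we have $y\le0$ when $\xi\le\rho$. Take $h(y)=y_+$. For $\xi>\rho$ we have $\Delta S=-4\xi^{-4}$ and, by \eqref{om},
\[
-S_t\Psi\le\frac{Ce^{-\kappa S}}{t+\rho^2}\,y_+=Ce^{-\kappa k_3}\xi^{-10}e^{\kappa/\xi^2}y_+\le\xi^{-4}y_+,
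\]
provided that $k_3$ is large. Since $\theta$ is bounded, $\Phi(t)=0$ for $t$ close to $-\rho^2$. Hence \eqref{bar} gives $\iint\xi^{-4}y_+=o(1)$.

In $\CC_{\rho/2}$ we have $\xi\le R+1$ and $S\le k_4$ for some $k_4\ge k_1$. Therefore $|\{\theta>k_4+1\}\cap\CC_{\rho/2}|=o(1)$. Lemma \ref{DG} and \eqref{energy} yield $\theta\le k_4+2$ in $\CC_{\rho/4}$.
\end{proof}

We now return to all three cases of (H3).

\begin{prop}\label{cont}
For every $\eps>0$ there is $\rho_\eps\in(0,1)$ such that, for all $(x_0,t_0)\in\overline\Omega\times(0,T]$, the oscillation of $\vp$ over $\CC_{\rho_\eps\sqrt{t_0}}(x_0,t_0)$ is at most $\eps$.
\end{prop}

\begin{proof}
Since $\vp$ is a uniformly continuous function of $x$ and $z:=\tanh\theta$, it suffices to treat $z$. We use rescaled variables and show the following: there are $\delta,\rho,r_*>0$, depending on $\eps$, such that
\begin{equation}\label{osc}
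r\le r_*\ \text{ and }\ \operatorname*{osc}_{\CC_4}z\ge\eps\quad\Longrightarrow\quad\operatorname*{osc}_{\CC_\rho}z\le\operatorname*{osc}_{\CC_4}z-\delta .
\end{equation}
The proposition follows by starting from $r=\min\{r_*,\sqrt{t_0/32}\}$ and iterating at most $1+2/\delta$ times.

Let $z^\pm$ be the essential supremum and infimum of $z$ in $\CC_4$. Define $k$ and $M$ by $\tanh k=(z^++z^-)/2$ and $\tanh M=z^+$. Then $|k|\le k_\eps:=\operatorname{artanh}(1-\eps/2)$ and $M\ge k+\eps/2$. Let $\tau=\tau(\eps)$ be small, to be fixed below. By symmetry we may assume that $\theta(-\tau)\le k$ on at least half of $B_1$. Then
\[
\int_{-\tau}^0\int_{B_4}(\theta-k)_+^{16}\le C_\eps,
\]
with $C_\eps$ independent of $\tau$ and $M$. This follows from Lemma \ref{mass}, applied with $k_\eps$, in case (Log), and it is trivial otherwise. Choose $\eta=\eta(x)$ equal to $1$ on $B_1$ and supported in $B_2$, and put
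\[
\mathcal D(t):=\int\eta^2\int_{\theta(t)}^M(\sigma-k)_+\,\omega\,d\sigma\,dx .
\]
We have $\mathcal D(-\tau)\ge c_\eps$. By \eqref{cacc} and H\"older's inequality, $\mathcal D(t)\ge c_\eps-C_\eps\tau^{5/8}$ on $[-\tau,0]$. We fix $\tau$ so that $\mathcal D\ge c_\eps/2$.

In case (Log), let $k_*,\rho_*$ be given by Lemma \ref{expand}. In the other cases let $k_*$ be an upper bound for $|\theta|$. If $M\ge k_*+1$, we are in case (Log), and \eqref{osc} holds with $\rho=\rho_*$ and $\delta=\tanh(k_*+1)-\tanh k_*$.

Suppose now that $M<k_*+1$. The inner integral in $\mathcal D$ is bounded by $C\min\{1,M-\theta\}$. Hence there are $d_0\in(0,1)$ and $\mm_0>0$, depending on $\eps$, with
\[
|\{\theta(t)\le M-d_0\}\cap B_2|\ge\mm_0\qquad\text{for all }t\in[-\tau,0].
\]
For $j\le N$, put $d_j:=2^{-j}d_0$, $f_j:=(\theta-M+d_j)_+$ and $A_j:=\{f_j>0\}\cap(B_2\times(-\tau,0))$. In $\CC_4$ we have $f_j\le d_j$. If $r\le d_N/2$, then \eqref{cacc} gives $\int_{A_j}|\nabla f_j|^2\le Cd_j^2$. Poincar\'e's inequality in $L^1$, applied to $\min\{f_j,d_{j+1}\}$, yields
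\[
d_{j+1}|A_{j+1}|\le C\int_{A_j\setminus A_{j+1}}|\nabla f_j|\le Cd_j|A_j\setminus A_{j+1}|^{1/2}.
\]
Squaring and summing, we get $N|A_N|^2\le C$. We apply Lemma \ref{DG} in $\CC_{\sqrt\tau}$, with the level $M-d_N$ and $d=d_N/2$. The constants $L$ and $\omega_0$ do not depend on $N$. So for large $N$ we obtain $\theta\le M-d_N/2$ in $\CC_{\sqrt\tau/2}$. Since $|M|$ is bounded in terms of $\eps$, this proves \eqref{osc}.
\end{proof}

\head{A gradient estimate for the Stokes system.}
We go back to the original variables. For $c\in[\nu_1,\nu_2]$ and $\lambda\ge1$, let $\ww\in L^2(\R;V_{div})$ solve
\[
\langle\ww_t,\zz\rangle+\lambda(\ww,\zz)+c(\nabla\ww,\nabla\zz)=-(X,\nabla\zz)+(\ff_0,\zz)\qquad\forall\,\zz\in V_{div},
\]
and write $\nabla\ww=T_cX+U_c\ff_0$. We use the following classical facts.
\begin{itemize}
\item[(a)] $T_c$ is bounded on $L^p(\Omega\times\R)$ for $1<p<\infty$. Indeed, the Stokes operator in $L^p$ has maximal $L^p$ regularity \cite{GS}, and the domain of its square root is the solenoidal subspace of $W_0^{1,p}$ \cite{Gi}. The bound is uniform in $c$, and also in $\lambda$, because $e^{-\lambda|t|}$ is an average of the functions $e^{i\tau t}$.
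\item[(b)] $U_c$ is uniformly bounded from $L^{4/3}$ to $L^2$ and from $L^2$ to $L^4$ on $\Omega\times\R$. This follows from the $L^2$ and $H^1$ energy estimates and Ladyzhenskaya's inequality.
\item[(c)] If $\ee\in L^2(\Omega)^2$, $\dv\ee\in H$ and $\ee\cdot\nn=0$, then Bogovski\u\i's operator provides $\boldsymbol b\in H_0^1(\Omega)^2$ with $\dv\boldsymbol b=\dv\ee$, $\|\nabla\boldsymbol b\|\le C\|\dv\ee\|$ and $\|\boldsymbol b\|\le C\|\ee\|$ \cite[Sect.~III.3]{Ga}.
\item[(d)] If $\ee\in G_{div}$ and $\operatorname{curl}\ee\in H$, then $\|\ee\|_V\le C(\|\operatorname{curl}\ee\|+\|\ee\|)$.
\end{itemize}

\begin{lem}\label{commut}
Let $\chi=\chi(x)$ satisfy $|\chi|\le1$ and $|\nabla\chi|\le1/\rho$, where $\rho\le1$. If $\lambda\ge\rho^{-2}$ and $\lambda$ exceeds a constant depending on $\Omega$, then the norm of $\chi T_c-T_c\chi$ on $L^2(\Omega\times\R)$ and on $L^4(\Omega\times\R)$ is at most $C(\lambda\rho^2)^{-1/12}$.
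\end{lem}

\begin{proof}
By (a) with $p=8$ and interpolation, it suffices to prove the bound $C(\lambda\rho^2)^{-1/4}$ on $L^2$. We take the Fourier transform in time, and fix $z=\lambda+i\tau$ and $\ell:=|z|^{-1/2}\le\rho$. In this proof $(\cdot,\cdot)$ is complex bilinear. Let $\|X\|=\|X'\|=1$. Let $\ww\in V_{div}$ solve
\[
z(\ww,\zz)+c(\nabla\ww,\nabla\zz)=-(X,\nabla\zz)\qquad\forall\,\zz\in V_{div},
\]
and let $\ww'$ correspond to $X'$. The resolvent is symmetric, so we must estimate
\[
I:=(\chi\nabla\ww,X')-(\chi X,\nabla\ww').
\]
We have $\|\nabla\ww\|\le C$, $\|\ww\|\le C\ell$, and $|(\ww,\zz)|\le C\ell^2\|\nabla\zz\|$ for $\zz\in V_{div}$.

We first show that
\begin{equation}\label{leray}
\|(1-P)(\chi\ww)\|\le C\ell(\ell/\rho)^{1/2}.
\end{equation}
Let $\|\nabla q\|=1$ and $\ee:=P(\chi\nabla q)$, so that $(\chi\ww,\nabla q)=(\ww,\ee)$. Then $\|\ee\|\le1$, and $\|\ee\|_V\le C/\rho$ by (d). On the boundary strip of width $\ell$, the squared $L^2$ norm of $\ee$ is at most $C\ell\|\ee\|\|\ee\|_V\le C\ell/\rho$. In this strip $\ee=\nabla^\perp\phi$ with $\phi=0$ on $\partial\Omega$, and Poincar\'e's inequality bounds the $L^2$ norm of $\phi$ there by $C\ell(\ell/\rho)^{1/2}$. Let $\eta$ be a cutoff at scale $\ell$ that is supported in the strip and equals $1$ near $\partial\Omega$. Then $\ee_\ell:=\ee-\nabla^\perp(\eta\phi)\in V_{div}$ satisfies
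\[
\|\ee-\ee_\ell\|+\ell\|\nabla\ee_\ell\|\le C(\ell/\rho)^{1/2}.
\]
Writing $(\ww,\ee)=(\ww,\ee-\ee_\ell)+(\ww,\ee_\ell)$ gives \eqref{leray}.

Apply (c) to $(1-P)(\chi\ww)$, whose divergence is $\nabla\chi\cdot\ww$. We obtain $\boldsymbol b$ with
\[
\chi\ww-\boldsymbol b\in V_{div},\qquad\|\nabla\boldsymbol b\|+\ell^{-1}\|\boldsymbol b\|\le C(\ell/\rho)^{1/2},
\]
and likewise $\boldsymbol b'$ for $\ww'$. Test the equation for $\ww'$ by $\chi\ww-\boldsymbol b$, test the one for $\ww$ by $\chi\ww'-\boldsymbol b'$, and subtract. The terms $z(\chi\ww,\ww')$ and $c(\chi\nabla\ww,\nabla\ww')$ cancel. What remains is
\[
|I|\le C\big(\ell/\rho+\|\nabla\boldsymbol b\|+\|\nabla\boldsymbol b'\|+\ell^{-1}\|\boldsymbol b\|+\ell^{-1}\|\boldsymbol b'\|\big)\le C(\ell/\rho)^{1/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{stokes}
There are $\eps_0,C>0$, depending only on $\Omega,\nu_1,\nu_2$, with the following property. Let $\ell\le\eps_0$ and $J=(t_1,t_1+\ell^2)$, and let $J'$ be the second half of $J$. Suppose that $\hat\nu:\Omega\times J\to[\nu_1,\nu_2]$ has oscillation at most $\eps_0$ on each set $B_{\ell/\eps_0}(x)\times J$, and that the tensor field $\mathcal B$ satisfies $\|\mathcal B\|_{L^4(\Omega\times J)}\le\eps_0$. If $\ww\in C^0(\overline J;G_{div})\cap L^2(J;V_{div})$ solves
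\[
\langle\ww_t,\zz\rangle+2(\hat\nu D\ww,D\zz)=(\mathcal B\nabla\ww+\ff_0,\zz)\qquad\forall\,\zz\in V_{div},
\]
then
\[
\|\nabla\ww\|_{L^4(\Omega\times J')}\le CW,\qquad W:=\ell^{-1}\|\nabla\ww\|_{L^2(\Omega\times J)}+\|\ff_0\|_{L^2(\Omega\times J)}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: localization in time.} Let $\Pi$ be the spectral projector of the Stokes operator onto the eigenvalues not exceeding $\ell^{-2}$. Choose $s\in J$ with $\|\nabla\ww(s)\|\le W$, and set $\ww_*:=\Pi\ww(s)$. We have
\[
\|\nabla\Pi\zz\|\le\ell^{-1}\|\zz\|,\qquad\|\Pi\zz\|_4\le C\ell^{-1/2}\|\zz\|,\qquad\|\nabla\Pi\zz\|_4\le C\ell^{-1/2}\|\nabla\zz\| .
\]
The equation therefore gives $\int_J\|\Pi\ww_t\|\,dt\le C\ell W$. Together with $\|(1-\Pi)\ww\|\le\ell\|\nabla\ww\|$, this shows that
\[
\ell^{-2}\|\ww-\ww_*\|_{L^2(\Omega\times J)}+\|\nabla\ww_*\|_{L^4(\Omega\times J)}\le CW .
\]
Let $\lambda:=\ell^{-2}$. Let $\eta(t)$ vanish near $t_1$ and equal $1$ on $J'$, with $|\eta'|\le C\lambda$. Put
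\[
G:=\eta\,e^{-\lambda(t-t_1)}\nabla(\ww-\ww_*),
\]
and let $G^s$ be its symmetric part. All functions are extended by zero outside $J$. Since $2(D\ww,D\zz)=(\nabla\ww,\nabla\zz)$ on $V_{div}$, for every $c\in[\nu_1,\nu_2]$ we have
\begin{equation}\label{G}
G=T_c\big(2(\hat\nu-c)G^s+X\big)+U_c(\mathcal BG+\ff_1)\quad\text{on }\Omega\times J,
\end{equation}
where $\|X\|_{L^4}+\|\ff_1\|_{L^2}\le CW$.

\emph{Step 2: localization in the value of $\hat\nu$.} By local averaging we find $\nu^\sharp=\nu^\sharp(x)\in[\nu_1,\nu_2]$ with $|\hat\nu-\nu^\sharp|\le\eps_0$ and $|\nabla\nu^\sharp|\le C\eps_0/\ell$. Let $c_0,\dots,c_N$ be equidistant nodes in $[\nu_1,\nu_2]$, and let $\chi_j$ be the associated hat functions composed with $\nu^\sharp$. Then $\sum\chi_j=1$, $|\nabla\chi_j|\le CN\eps_0/\ell$, and $|\hat\nu-c_j|\le C/N+\eps_0$ where $\chi_j\ne0$.

Multiply \eqref{G} for $c=c_j$ by $\chi_j$, and sum over $j$. This gives $G=\mathcal KG+G_0$, where $\|G_0\|_{L^4}\le CNW$ and
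\[
\mathcal KG:=\sum_j\chi_jT_{c_j}\big(2(\hat\nu-c_j)G^s\big)+\sum_j\chi_jU_{c_j}(\mathcal BG).
\]
For $p\in\{2,4\}$ we have $\sum_j\|\chi_jG\|_{L^p}\le CN^{1-1/p}\|G\|_{L^p}$. We commute $\chi_j$ with $T_{c_j}$ and use (a), (b) and Lemma \ref{commut}. The norm of $\mathcal K$ on $L^p(\Omega\times J)$ is then at most
\[
C\big(N^{-1/4}+N\eps_0+N(N\eps_0)^{1/6}\big).
\]
Choosing first $N$ and then $\eps_0$, we make this at most $1/2$ for both values of $p$. Hence $G=\sum_n\mathcal K^nG_0$ belongs to $L^4$, with norm at most $CW$.
\end{proof}

For $t\le T/2$, put $t_k:=2^{-k}t$, $I_k:=(t_{k+1},t_k)$ and
\[
[\ww]_t^2:=\sum_{k\ge0}t_k\,\|\nabla\ww\|_{L^4(\Omega\times I_k)}^2 .
\]

\begin{cor}\label{L4}
We have $[\uu]_t\to0$ uniformly as $t\to0$. Moreover, for every $\tau>0$,
\[
\|\theta\|_{L^\infty(\Omega\times(\tau,T))}+\|\nabla\uu\|_{L^4(\Omega\times(\tau,T))}+\|\nabla\vp\|_{L^4(\Omega\times(\tau,T))}\le C_\tau .
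\]
\end{cor}

\begin{proof}
By Proposition \ref{cont} and \eqref{equi}, there is a small $\rho>0$ such that Lemma \ref{stokes} applies to \eqref{w2}, with $\ell=\rho\sqrt s$, on every interval $J\subset(s/4,2s)\cap(0,T)$ of length $\ell^2$. A bounded number of the intervals $J'$ cover $(s/2,s)$. This gives the bound for $\nabla\uu$ and, after summation over $k$,
\begin{equation}\label{dyad}
[\uu]_t^2\le C\int_0^t\big(\|\nabla\uu\|^2+t\,\|\ff(\vp)+\vv\|^2\big),
\end{equation}
which tends to zero by \eqref{equi}. The bound for $\theta$ is Proposition \ref{sep}.

Finally, $\vp_t=\dv(\Theta_s\nabla\vp+\vp\nabla a-\gv-\uu\vp)$ with zero flux. For $t\ge\tau/2$ the coefficient $\Theta_s(x,\vp)$ is bounded, uniformly positive and uniformly continuous, and $\vp\nabla a-\gv-\uu\vp$ is bounded in $L^4$. The bound for $\nabla\vp$ is thus the classical $W^{1,4}$ estimate. It also follows from Step 2 above, after a cutoff in time, with the Neumann Laplacian in place of the Stokes operator. In that case multiplication by $\chi$ preserves $V$, and Lemma \ref{commut} holds with $\boldsymbol b=\boldsymbol b'=0$.
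\end{proof}

\head{Stability and uniqueness.}
Let $[\uu_i,\vp_i]$, $i=1,2$, be weak solutions. For a function $n$ of $\vp$, we write $\widetilde n:=\int_0^1n'(\vp_2+s(\vp_1-\vp_2))\,ds$. We set
\begin{gather*}
A_1:=\Theta_s(\cdot,\vp_1),\qquad E:=\widetilde{\Theta_s}\,\nabla\vp_2+\nabla a,\qquad\mathcal G\psi:=m(\vp_1)\nabla K*\psi+\widetilde m\,\psi\,\nabla K*\vp_2,\\
\mathcal F\psi:=\vp_1\nabla K*\psi+\psi\,\nabla K*\vp_2-\tfrac12(\vp_1+\vp_2)\psi\nabla a .
\end{gather*}
The operators $\mathcal F$ and $\mathcal G$ are uniformly bounded on $L^2(\Omega)$. The differences $\ww=\uu_1-\uu_2$, $\psi=\vp_1-\vp_2$ and $\hh=\vv_1-\vv_2$ satisfy, for all $\zz\in V_{div}$ and $\zeta\in V$,
\begin{align}
&\langle\ww_t,\zz\rangle+2\big(\nu(\vp_1)D\ww+\widetilde\nu\psi D\uu_2,D\zz\big)+b(\uu_1,\ww,\zz)+b(\ww,\uu_2,\zz)=(\mathcal F\psi+\hh,\zz),\label{l1}\\
&\langle\psi_t,\zeta\rangle+(A_1\nabla\psi+\psi E,\nabla\zeta)=(\uu_1\psi+\vp_2\ww+\mathcal G\psi,\nabla\zeta).\label{l2}
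\end{align}
For $0\le\tau<T$, let
\[
\mathcal Z_\tau:=\big[C^0([\tau,T];G_{div})\cap L^2(\tau,T;V_{div})\big]\times\big[C^0([\tau,T];H)\cap L^2(\tau,T;V)\big].
\]
By a \emph{solution with zero initial data} of \eqref{l1}--\eqref{l2} we mean a solution that belongs to $\mathcal Z_\tau$ for all $\tau>0$ and satisfies
\begin{equation}\label{zero}
\|\ww\|_{L^2(Q_t)}+\|\psi\|_{L^2(Q_t)}=o(t^{1/2})\quad\text{as }t\to0 .
\end{equation}
The difference of two weak solutions is of this kind. By Corollary \ref{L4}, the time derivatives of such a solution lie in $L^2(\tau,T;V_{div}'\times V')$. We denote by $|\hh|_t$ the norm of $\hh$ in $L^1(0,t;L^2(\Omega)^2)+L^2(0,t;V_{div}')$. Thus $|\hh|_t\le t^{1/2}\|\hh\|_{\mathcal V}$.

\begin{lem}\label{lin}
Let $[\ww,\psi]$ solve \eqref{l1}--\eqref{l2} with zero initial data and $\hh\in\mathcal V$. Assume that $\psi$ is a constant multiple of $\vp_1-\vp_2$, or that $\vp_1=\vp_2$. Then, for a uniform $t_*>0$,
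\begin{align}
&t^{-1/2}\|\ww\|_{L^2(Q_t)}+t^{-1}\|\psi\|_{L^2(Q_t)}\le C|\hh|_t&&\text{for }t\le t_*,\label{s1}\\
&\|[\ww,\psi]\|_{L^2(Q)}+\|[\ww,\psi]\|_{\mathcal Z_\tau}\le C_\tau|\hh|_T&&\text{for }\tau>0.\label{s2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{zero} there are times $s_n\to0$ with $\|\ww(s_n)\|+\|\psi(s_n)\|\to0$. In particular $\psi$ has zero mean. The quantity $Y(t):=\sup_{s\le t}s^{-1/2}\|\ww\|_{L^2(Q_s)}$ is finite.

\emph{Step 1: the concentration.} Under either assumption we have $A_1\nabla\psi+\psi E=\nabla(\widetilde\Theta\psi)$, and $\widetilde\Theta\ge c>0$. Test \eqref{l2} by $\mathcal N\psi$, and put $y:=\|\nabla\mathcal N\psi\|$. Since $\|\nabla\mathcal N\psi\|_4^2\le Cy\|\psi\|$, we obtain
\[
(y^2)'+c\|\psi\|^2\le C(1+\|\uu_1\|_4^4)\,y^2+C\|\ww\|\,y .
\]
Applying Gronwall's lemma on $(s_n,t)$ and letting $n\to\infty$, we find
\begin{equation}\label{psi}
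\|\psi\|_{L^2(Q_t)}\le C\int_0^t\|\ww\|\le C\,t\,Y(t).
\end{equation}

\emph{Step 2: the velocity.} Fix $t\le T/2$ and $\ff_0$ with $\|\ff_0\|_{L^2(Q_t)}\le1$. On $(0,t)$ we solve the linear backward problem
\[
-\langle\pp_t,\zz\rangle+2(\nu(\vp_1)D\pp,D\zz)=b(\uu_1,\pp,\zz)+b(\zz,\pp,\uu_2)+(\ff_0,\zz),\qquad\pp(t)=0 .
\]
Since $|b(\pp,\pp,\uu_2)|\le C\|\uu_2\|_4\|\pp\|^{1/2}\|\nabla\pp\|^{3/2}$, the Galerkin method gives a solution with
\[
\sup_{(0,t)}\|\pp\|+\|\nabla\pp\|_{L^2(Q_t)}\le Ct^{1/2}.
\]
By Corollary \ref{L4}, $\pp_t\in L^2(s,t;V_{div}')$ for every $s>0$. Extend $\pp$ and $\ff_0$ by zero to $(t,2t)$. After reversing time, Lemma \ref{stokes} applies with $|\mathcal B|\le C(|\uu_1|+|\uu_2|)$. As in \eqref{dyad} we get $[\pp]_t\le Ct^{1/2}$.

We now integrate $\frac d{dt}(\ww,\pp)$ over $(s_n,t)$. The trilinear terms cancel. Letting $n\to\infty$, we obtain
\[
\Big|\int_{Q_t}\ff_0\cdot\ww\Big|\le C\int_{Q_t}|\psi||D\uu_2||D\pp|+\int_{Q_t}|\mathcal F\psi||\pp|+Ct^{1/2}|\hh|_t .
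\]
By \eqref{psi} and the Cauchy--Schwarz inequality, the first integral on the right is at most
\[
C\,Y(t)\sum_{k\ge0}t_k\|\nabla\uu_2\|_{L^4(\Omega\times I_k)}\|\nabla\pp\|_{L^4(\Omega\times I_k)}\le C\,Y(t)\,[\uu_2]_t\,t^{1/2}.
\]
The second is at most $Ct^2Y(t)$. Taking the supremum over $\ff_0$ and over earlier times gives
\[
Y(t)\le C\Big(\sup_{s\le t}[\uu_2]_s+t^{3/2}\Big)Y(t)+C|\hh|_t .
\]
By Corollary \ref{L4}, the factor in front of $Y(t)$ is at most $1/2$ for $t\le t_*$. Together with \eqref{psi}, this proves \eqref{s1}.

\emph{Step 3: positive times.} We may assume $\tau\le t_*$. On $(\tau/2,T)$, test \eqref{l1} by $\ww$ and \eqref{l2} by $\psi$. The critical terms are bounded by
\[
C_\tau\|\psi\|^{1/2}\|\psi\|_V^{1/2}\big(\|\nabla\uu_2\|_4\|\nabla\ww\|+\|E\|_4\|\nabla\psi\|\big).
\]
Young's inequality then gives
\begin{equation}\label{en}
\frac d{dt}\big(\|\ww\|^2+\|\psi\|^2\big)+c\big(\|\nabla\ww\|^2+\|\psi\|_V^2\big)\le\Lambda_\tau\big(\|\ww\|^2+\|\psi\|^2\big)+2(\hh,\ww),
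\end{equation}
where $\Lambda_\tau:=C_\tau(1+\|\nabla\uu_2\|_4^4+\|\nabla\vp_2\|_4^4)$ is bounded in $L^1(\tau/2,T)$. By \eqref{s1}, there is $s\in(\tau/2,\tau)$ with $\|\ww(s)\|+\|\psi(s)\|\le C|\hh|_T$. Gronwall's lemma on $(s,T)$ and \eqref{s1} give \eqref{s2}.
\end{proof}

Applying Lemma \ref{lin} to the difference of two weak solutions, we obtain:

\begin{thm}\label{uniq}
Assume {\bf(H1)}--{\bf(H3)}. For every $\vv\in\mathcal V$, the system \eqref{sy1}--\eqref{sy3} has exactly one weak solution $\mathcal S(\vv):=[\uu,\vp]$. For $\vv_1,\vv_2$ in a bounded subset of $\mathcal V$ and every $\tau>0$,
\[
\|\mathcal S(\vv_1)-\mathcal S(\vv_2)\|_{L^2(Q)}+\|\mathcal S(\vv_1)-\mathcal S(\vv_2)\|_{\mathcal Z_\tau}\le C_\tau\|\vv_1-\vv_2\|_{L^2(0,T;V_{div}')}.
\]
\end{thm}

\section{Optimal control}

By Theorem \ref{uniq}, problem {\bf(CP)} amounts to minimizing $j(\vv):=\mathcal J(\mathcal S(\vv),\vv)$ over $\mathcal V_{ad}$.

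\begin{thm}\label{ex}
Assume {\bf(H1)}--{\bf(H3)}. Then {\bf(CP)} has a solution.
\end{thm}

\begin{proof}
A minimizing sequence has a subsequence that converges weakly to some $\vb\in\mathcal V_{ad}$. By Lemma \ref{comp} and uniqueness, the states converge to $\mathcal S(\vb)$ in $L^2(Q)$ and weakly at time $T$. Weak lower semicontinuity of the norms completes the proof.
\end{proof}

\head{The linearized system.}
Fix $\vb\in\mathcal V$, and let $[\ub,\fb]:=\mathcal S(\vb)$. The linearized system is \eqref{l1}--\eqref{l2} with $[\uu_1,\vp_1]=[\uu_2,\vp_2]=[\ub,\fb]$. In that case $\widetilde\nu=\nu'(\fb)$ and $A_1\nabla\psi+\psi E=\nabla(\Theta_s(\cdot,\fb)\psi)$. We write $\overline{\mathcal F}$ and $\overline{\mathcal G}$ for the corresponding operators.

\begin{prop}\label{linex}
For every $\hh\in\mathcal V$, the linearized system has a unique solution $\mathcal L\hh=[\xx,\eta]$ with zero initial data, and it satisfies \eqref{s1} and \eqref{s2}. Moreover, let $\hh_n\rightharpoonup\hh$ in $\mathcal V$ and $\lambda_n\downarrow0$. Then both
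\[
\lambda_n^{-1}\big(\mathcal S(\vb+\lambda_n\hh_n)-\mathcal S(\vb)\big)\qquad\text{and}\qquad\mathcal L\hh_n
\]
converge strongly to $\mathcal L\hh$ in $L^2(Q)^3$ and in $\mathcal Z_\tau$, for every $\tau>0$.
\end{prop}

\begin{proof}
Uniqueness and the estimates follow from Lemma \ref{lin}. Let $[\ww_n,\psi_n]$ be the difference quotient. It solves \eqref{l1}--\eqref{l2} with right-hand side $\hh_n$, for
\[
[\uu_1,\vp_1]=[\uu_n,\vp_n]:=\mathcal S(\vb+\lambda_n\hh_n),\qquad[\uu_2,\vp_2]=[\ub,\fb].
\]
We pass to subsequences freely, since the limit will be unique. By Theorem \ref{uniq}, $\uu_n\to\ub$ in $L^4(\Omega\times(\tau,T))$ and $\vp_n\to\fb$ almost everywhere. Hence the coefficients $\nu(\vp_n)$, $\widetilde\nu$, $A_1$, $\widetilde{\Theta_s}$, $m(\vp_n)$ and $\widetilde m$ converge almost everywhere and boundedly on $\Omega\times(\tau,T)$. The factors $D\ub$ and $\nabla\fb$ are fixed elements of $L^4(\Omega\times(\tau,T))$.

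By Lemma \ref{lin}, $[\ww_n,\psi_n]$ is bounded in every $\mathcal Z_\tau$, with time derivatives bounded in $L^2(\tau,T;V_{div}'\times V')$. For $t\le t_*$ we also have
\begin{equation}\label{small}
\|\ww_n\|_{L^2(Q_t)}+\|\psi_n\|_{L^2(Q_t)}\le Ct .
\end{equation}
The Aubin--Lions lemma and \eqref{small} give a limit $[\xx,\eta]$ with strong convergence in $L^2(Q)^3$. The limit solves the linearized system and inherits \eqref{small}, hence \eqref{zero}. This proves existence.

The pair $[\ww_n-\xx,\psi_n-\eta]$ solves the $n$-th system with right-hand side $\hh_n-\hh$, up to remainders in which differences of the coefficients act on the fixed pair $[\xx,\eta]$. By dominated convergence and the convergence of $\uu_n$, these remainders tend to zero in $L^2(\tau/2,T;V_{div}'\times V')$. Moreover,
\[
\int_0^T|(\hh_n-\hh,\ww_n-\xx)|\le C\|\ww_n-\xx\|_{L^2(Q)}\to0 .
\]
Choose $s\in(\tau/2,\tau)$ such that $[\ww_n,\psi_n](s)\to[\xx,\eta](s)$ in $L^2(\Omega)^3$. The estimate \eqref{en}, whose derivation used only the form of \eqref{l1}--\eqref{l2}, now gives convergence in $\mathcal Z_\tau$. The argument for $\mathcal L\hh_n$ is the same, with coefficients independent of $n$.
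\end{proof}

\head{Differentiability of the control-to-state operator.}

\begin{thm}\label{diff}
Assume {\bf(H1)}--{\bf(H3)}. For every $\tau\in(0,T)$, the operator $\mathcal S$ is Fr\'echet differentiable from $\mathcal V$ into $L^2(Q)^3\cap\mathcal Z_\tau$, and $\mathcal S'(\vb)=\mathcal L$.
\end{thm}

\begin{proof}
The operator $\mathcal L$ is linear and bounded. If the claim failed, there would be $\lambda_n\downarrow0$ and unit vectors $\hh_n\in\mathcal V$ such that
\[
\lambda_n^{-1}\big(\mathcal S(\vb+\lambda_n\hh_n)-\mathcal S(\vb)\big)-\mathcal L\hh_n
\]
stays away from zero. A subsequence of $\hh_n$ converges weakly, which contradicts Proposition \ref{linex}.
\end{proof}

By the chain rule, $j$ is Fr\'echet differentiable, and $j'(\vb)\hh=\mathcal I(\hh)+\gamma\int_Q\vb\cdot\hh$. Here, with $[\xx,\eta]=\mathcal L\hh$,
\begin{align*}
\mathcal I(\hh):={}&\beta_1\int_Q(\ub-\uu_Q)\cdot\xx+\beta_2\int_Q(\fb-\vp_Q)\,\eta\\
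&+\beta_3(\ub(T)-\uu_\Omega,\xx(T))+\beta_4(\fb(T)-\vp_\Omega,\eta(T)).
\end{align*}
From \eqref{s2} we know that
\begin{equation}\label{Ibound}
|\mathcal I(\hh)|\le C|\hh|_T .
\end{equation}

\head{The adjoint system and first-order necessary optimality conditions.}
The adjoint state $[\pp,q]$ is required to satisfy, for all $\zz\in V_{div}$ and $\zeta\in V$,
\begin{align}
&-\langle\pp_t,\zz\rangle+2(\nu(\fb)D\pp,D\zz)+b(\ub,\zz,\pp)+b(\zz,\ub,\pp)-(\fb\zz,\nabla q)=\beta_1(\ub-\uu_Q,\zz),\label{a1}\\
&-\langle q_t,\zeta\rangle+\big(\nabla(\Theta_s(\cdot,\fb)\zeta)-\ub\zeta-\overline{\mathcal G}\zeta,\nabla q\big)+2(\nu'(\fb)\zeta D\ub,D\pp)-(\overline{\mathcal F}\zeta,\pp)\nonumber\\
&\qquad=\beta_2(\fb-\vp_Q,\zeta),\label{a2}\\
&\pp(T)=\beta_3(\ub(T)-\uu_\Omega),\qquad q(T)=\beta_4(\fb(T)-\vp_\Omega).\label{a3}
\end{align}

\begin{prop}\label{adj}
The system \eqref{a1}--\eqref{a3} has a unique solution that belongs to $\mathcal Z_\tau$ for all $\tau>0$. It satisfies $\pp\in L^\infty(0,T;G_{div})\cap L^2(0,T;V_{div})$, and
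\begin{equation}\label{dual}
\mathcal I(\hh)=\int_Q\pp\cdot\hh\qquad\text{for all }\hh\in\mathcal V .
\end{equation}
\end{prop}

\begin{proof}
The bilinear form in \eqref{a1}--\eqref{a2} is the transpose of the one in the linearized system. Testing by $[\pp,q]$ therefore gives the backward analogue of \eqref{en} on $(\tau,T)$, and the Galerkin method yields a solution there. By Corollary \ref{L4},
\[
\pp_t\in L^2(\tau,T;V_{div}'),\qquad q_t\in L^2(\tau,T;V')+L^{4/3}(\Omega\times(\tau,T)).
\]
The components of elements of $\mathcal Z_\tau$ lie in $L^4(\Omega\times(\tau,T))$. So the usual formula for integration by parts in time is valid, and it gives continuity in time and uniqueness. The solutions for different $\tau$ thus agree.

Suppose first that $\hh$ vanishes on $(0,\tau)$ for some $\tau\le t_*$. By \eqref{s1}, so does $[\xx,\eta]=\mathcal L\hh$. Test the linearized system by $[\pp,q]$ and the adjoint system by $[\xx,\eta]$. This gives
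\[
\frac d{dt}\big((\xx,\pp)+(\eta,q)\big)=(\hh,\pp)-\beta_1(\ub-\uu_Q,\xx)-\beta_2(\fb-\vp_Q,\eta).
\]
Integrating over $(\tau,T)$, we obtain \eqref{dual} for such $\hh$. By \eqref{Ibound} and duality, $\pp$ is bounded in $L^\infty(\tau,T;G_{div})\cap L^2(\tau,T;V_{div})$, independently of $\tau$. Both sides of \eqref{dual} are then continuous on $\mathcal V$, and the identity extends by density.
\end{proof}

\begin{thm}\label{main}
Assume {\bf(H1)}--{\bf(H3)}. Let $\vb\in\mathcal V_{ad}$ be a local minimizer for {\bf(CP)}, and let $[\pp,q]$ be its adjoint state. Then
\[
\int_0^T\!\!\int_\Omega(\pp+\gamma\vb)\cdot(\vv-\vb)\,dx\,dt\ge0\qquad\text{for all }\vv\in\mathcal V_{ad}.
\]
\end{thm}

\begin{proof}
Since $\mathcal V_{ad}$ is convex, $j'(\vb)(\vv-\vb)\ge0$. Now use \eqref{dual}.
\end{proof}

\begin{oss}
If $\gamma>0$, then $\vb$ is the $L^2$ projection of $-\pp/\gamma$ onto $\mathcal V_{ad}$. If $\mathcal V_{ad}$ is defined by pointwise bounds alone, without a divergence constraint, this projection is the pointwise truncation.
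\end{oss}

\begin{oss}
Under the hypotheses of \cite{FRS} or \cite{FGS}, $\theta$ is bounded and $\nabla\ub,\nabla\fb\in L^4(Q)$. Then \eqref{en} holds down to $t=0$, and one may take $\tau=0$ in Theorem \ref{diff} and Proposition \ref{adj}. This recovers the differentiability in the energy space and the optimality conditions proved there.
\end{oss}

\begin{oss}
In case (Log), the relation $a=K*1$ was used only to quote Theorem \ref{known}. The results therefore also apply to the form $\mu=F'(\vp)-K*\vp$ with $\kappa'=0$, studied in \cite{GGG,GGGP}. Our proofs do not cover unbounded $\vp_0$ in case (Reg), forces that lie only in $L^2(0,T;V_{div}')$, or the double obstacle potential.
\end{oss}

\end{document}
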